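\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\newtheorem*{lemintro*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\title{Miquel's Theorem and Inscribability in Convex Bodies}
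\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inscribability, convex body, ellipsoid, Miquel's theorem, stacked polytope}
\subjclass[2020]{Primary 52B10; Secondary 52B11, 52A20, 51M20}

\begin{document}

\begin{abstract}
The $3$-polytopes that have a realization with all vertices on a sphere were characterized by Rivin.
Once the sphere is replaced by the boundary of an arbitrary smooth convex body, only special families are known to remain inscribable.

We use the failure of Miquel's theorem on such a boundary to construct inscribed polytopes.
For each $d\geq 3$, we give a stacked $d$-polytope with $d+5$ vertices that can be inscribed in a convex body if and only if the body is not an ellipsoid.
This answers a question from the problem collection of Padrol and Ziegler.
For $d=3$, the polytope is the triakis tetrahedron.

Furthermore, a $3$-polytope that is inscribable in the sphere is inscribable in every convex body sufficiently close to a ball, which solves the stability problem of Liu and Zhou, and in every convex body with $C^2$ boundary.
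Both statements fail in every dimension $d\geq 4$.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $K\subset\R^d$ be a convex body.
A $d$-polytope is \emph{$K$-inscribable} if it has a realization with all vertices on $\partial K$, and \emph{inscribable} if this holds for the ball.
Steiner's question of 1832, whether all $3$-polytopes are inscribable \cite{Steiner}, was answered in the negative by Steinitz \cite{Steinitz}.
His best-known example is the \emph{triakis tetrahedron}, a tetrahedron with a vertex stacked on each facet.
The inscribable $3$-polytopes were eventually characterized by a system of linear conditions on hyperbolic dihedral angles \cite{HRS,Rivin96}.
It is natural to ask how much of this picture depends on the ball.
For realizations with tangent edges nothing does: by Schramm's theorem \cite{Schramm}, the ball can be replaced by any \emph{egg}, that is, by any smooth strictly convex body.

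For realizations with vertices on the boundary, the body matters.
Ivanov constructed convex bodies in which every polytope is inscribable, see \cite[Section~4]{PZ}, and Danciger, Maloni and Schlenker treated the remaining quadrics in $\R^3$ \cite{DMS}.
Gonska and Padrol found many neighborly polytopes that are inscribable in every egg \cite{GP}, and Chen and Padrol proved the same for truncated polytopes \cite{CP}.
Three problems have been raised in this context.
Gonska and Padrol ask which polytopes are inscribable in every egg.
Padrol and Ziegler ask, at the suggestion of a referee who conjectured a positive answer, whether some polytope is inscribable in every egg \emph{except} the ellipsoid \cite[Section~4]{PZ}.
Liu and Zhou ask whether an inscribable $3$-polytope stays inscribable when the sphere is slightly deformed, and prove this for certain families and $C^3$-small deformations \cite{LZ}.

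We solve the last two problems, and we solve the first one for $3$-polytopes and bodies of class~$C^2$.
The starting point is an idea of Doolittle, Labb\'e, Lange, Sinn, Spreer and Ziegler \cite{DLLSSZ}.
Label eight points of a sphere by the vertices of a cube.
By Miquel's theorem, if five of the six faces are planar, then so is the last one.
In \cite{DLLSSZ}, this rules out the inscription of polytopes in which convexity requires two edges of the last face to be skew.
We run the argument backwards.
The triakis tetrahedron is a cube with all six faces folded along diagonals, and we show that on every convex surface other than an ellipsoid, Miquel's theorem fails in a way that makes these folds possible.
Let $T_d$ be the $d$-simplex with a vertex stacked on each of four facets.

\begin{thmintro}[Theorem~\ref{thm:Td}]\label{thm:A}
Let $d\geq 3$ and let $K\subset\R^d$ be any convex body.
Then $T_d$ is $K$-inscribable if and only if $K$ is not an ellipsoid.
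\end{thmintro}

That Miquel's theorem singles out quadrics among circle geometries goes back to van der Waerden and Smid \cite{WS}.
Here we need more, namely a violation in convex position with prescribed folds, and we assume neither smoothness nor strict convexity.

Miquel's theorem extends from the cube to every inscribed $3$-polytope with bipartite graph: a certain sum of folding angles, which we call the \emph{Miquel defect}, vanishes as long as the vertices stay on the sphere.
The planarity conditions of such a polytope are therefore dependent, and the implicit function theorem does not carry it over to nearby surfaces.
The following lemma takes its place.

\begin{lemintro*}[Defect Lemma]
Let $P$ be an inscribed $3$-polytope with bipartite graph, and deform the sphere radially with a continuous velocity that is not a polynomial of degree at most two.
Then the Miquel defect increases for one M\"obius image of $P$ and decreases for another.
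\end{lemintro*}

A quantitative form of the lemma yields positions in which the defect is zero and positions in which it is positive.
The former give stability, and the latter give new inscribed polytopes.

\begin{thmintro}[Theorem~\ref{thm:stable}]\label{thm:B}
Every inscribable $3$-polytope is $K$-inscribable for all convex bodies $K$ that are sufficiently close to the ball in the Hausdorff metric.
\end{thmintro}

\begin{corointro}[Corollary~\ref{cor:smooth}]\label{cor:C}
A $3$-polytope is inscribable in every convex body with $C^2$ boundary if and only if it is inscribable in the ball.
Infinitely many further $3$-polytopes are inscribable in all such bodies except the ellipsoids.
\end{corointro}

Thus, among the $C^2$ bodies in $\R^3$, the ellipsoids admit strictly fewer polytopes than any other, and Rivin's criterion decides inscribability in all of these bodies at once.
The proof uses only one boundary point of positive curvature.
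Gonska and Padrol also allow eggs that are merely~$C^1$.
Theorem~\ref{thm:A} covers these, but we do not know whether Corollary~\ref{cor:C} does.
Finally, Adiprasito observed, using projectively unique polytopes, that in high dimension not all inscribable polytopes are inscribable in every egg, see \cite{GP} and \cite[Section~4]{PZ}.
We show that this happens in every dimension $d\geq 4$.
\medskip

\noindent
\textbf{Outline.}
Section~\ref{sec:round} collects basic facts and brings smooth bodies close to the ball.
Section~\ref{sec:stacked} proves Theorem~\ref{thm:A}.
Section~\ref{sec:defect} introduces the Miquel defect and proves the Defect Lemma, which is applied to arbitrary $3$-polytopes in Section~\ref{sec:smooth}.
Section~\ref{sec:questions} lists three questions.

%%%%%%%%%%%%%%%%%%%%%
\section{Inscribability and round bodies}
\label{sec:round}
%%%%%%%%%%%%%%%%%%%%%

In this section, we fix the terminology and prepare two normalizations for Section~\ref{sec:smooth}.

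\subsection{Convex bodies and stacked polytopes}

A \emph{convex body} is a compact convex set with non-empty interior.
A boundary point is \emph{smooth} if it lies on only one supporting hyperplane, its \emph{tangent hyperplane}.
A projective transformation that is defined on all of $K$ preserves the combinatorial types of the polytopes inside $K$.
Hence $K$ and its image admit the same inscribed types.
We use the following known results.

\begin{lemma}\label{lem:classic}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}[label=\roman*)]
\item The smooth points are dense in $\partial K$, and $K$ is the intersection of its supporting halfspaces at smooth points \cite[Theorems~25.5 and~18.8]{Rockafellar}.
\item A stacked polytope is inscribable exactly when its dual tree has maximum degree at most~$3$ \cite[Theorem~1]{GZ}.
In particular, $T_d$ is not inscribable for $d\geq3$.
\end{enumerate}
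\end{lemma}

\subsection{Rounding a convex body}

Let $\Ball$ be the unit ball.
We call $K$ \emph{$\eps$-round} if $(1-\eps)\Ball\subseteq K\subseteq(1+\eps)\Ball$.
For $\eps<1$, this holds as soon as $0\in K$ and all points of $\partial K$ have norm in $[1-\eps,1+\eps]$.
A point of $\partial K$ is \emph{elliptic} if there are affine coordinates $(y,z)\in\R^{d-1}\times\R$ centered at it in which $K\subset\{z\geq0\}$ and $\partial K$ is locally a graph $z=|y|^2+o(|y|^2)$.
If $\partial K$ is~$C^2$, then a point farthest from the origin is elliptic.
The next lemma is a standard blow-up from convex projective geometry, compare \cite{Benzecri}.

\begin{lemma}\label{lem:blowup}
A convex body with an elliptic point has an $\eps$-round projective image for every $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
In the above coordinates, the projective map $\Psi_t$ given by
\[
\Psi_t(y,z)=\frac{(2ty,\ t^2z-1)}{t^2z+1}
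\qquad\text{satisfies}\qquad
|\Psi_t(y,z)|^2=1+\frac{4t^2(|y|^2-z)}{(t^2z+1)^2},
\]
and it is defined on $K$.
As $K\cap\{z=0\}=\{0\}$, there is $z_0>0$ such that $\bigl||y|^2-z\bigr|\leq\eps z$ on $\partial K\cap\{z\leq z_0\}$.
On this set $\bigl||\Psi_t|^2-1\bigr|\leq\eps$ for all $t>0$.
On $K\cap\{z\geq z_0\}$, the map $\Psi_t$ tends uniformly to the point $(0,1)$ as $t\to\infty$.
Finally, $0=\Psi_t(0,t^{-2})\in\Psi_t(K)$ for large $t$.
\end{proof}

Let $\cQ\subset C(\Sph)$ be the space of restrictions of polynomials of degree at most two.
We write $\|\cdot\|$ for the maximum norm on $C(\Sph)$ and $\dist$ for the corresponding distance.

\begin{lemma}\label{lem:normal}
Let $\eps_0>0$ be sufficiently small.
Every $\eps_0$-round body in $\R^3$ has an affine image with boundary $\{(1+h(u))u : u\in\Sph\}$ such that $\eps:=\|h\|\leq\eps_0$ and
\begin{enumerate}[label=\roman*)]
\item $\dist(h,\cQ)\geq\eps/2$,
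\item $h$ is Lipschitz with constant $O(\sqrt{\eps})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there is an affine image $K$ that is $\eps$-round with $\eps$ minimal.

i) Suppose that $\|h-q\|<\eps/2$ for some $q\in\cQ$.
There are a unique symmetric matrix $S$ and a unique vector $t$ with $q(u)=\langle Su+t,u\rangle$, and both are $O(\eps)$ because $\|q\|\leq2\eps$.
The affine map $p\mapsto p-Sp-t$ sends $(1+h(u))u$ to a point of norm $1+h(u)-q(u)+O(\eps^2)$, and the image of $K$ contains $0$.
For small $\eps_0$ this contradicts minimality.

ii) The radial function $\rho=1+h$ is Lipschitz.
Where it is differentiable, $|\nabla\rho|=\rho\tan\gamma$, with $\gamma$ the angle between $u$ and the outer normal at $\rho(u)u$.
The tangent plane there has distance $\rho\cos\gamma\geq1-\eps$ from $0$.
So $\cos\gamma\geq(1-\eps)/(1+\eps)$, that is, $\tan\gamma\leq 2\sqrt{\eps}/(1-\eps)$.
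\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Inscribability of stacked polytopes}
\label{sec:stacked}
%%%%%%%%%%%%%%%%%%%%%

In this section, we inscribe $T_d$ in every convex body that is not an ellipsoid.
Consider two quadrilaterals inscribed in parallel sections of a sphere.
An edge of the first is coplanar with an edge of the second exactly if the two are parallel.
So in this situation, Miquel's theorem says that the directions of three edges determine the direction of the fourth.
In Section~\ref{ssec:twisted} we find a plane section of $K$ in which all four directions can be varied independently.
We use it to inscribe $T_3$ in Section~\ref{ssec:T3}, and pass to higher dimensions in Section~\ref{ssec:Td}.

\subsection{Twisted quadrilaterals}
\label{ssec:twisted}

For a smooth point $p\in\partial K$, let $\ell_p$ be an affine function that vanishes on the tangent hyperplane and is positive in the interior of $K$.
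If $p$ and $q$ are smooth points with different tangent hyperplanes, then $\ell_p(q)>0$.
For smooth points with pairwise different tangent hyperplanes, put
\[
\mu(p_1,\dots,p_k):=\prod_{i=1}^k\frac{\ell_{p_i}(p_{i+1})}{\ell_{p_{i+1}}(p_i)}\qquad(p_{k+1}=p_1).
\]
This number does not depend on the scaling of the $\ell_p$, and it is multiplicative when the polygon is cut along a diagonal.
For $k=3$ it is the triple ratio of three flags, which is well known to detect conics, see \cite{FG}.
We need a version of this fact without regularity assumptions.

\begin{lemma}\label{lem:triple}
Let $K\subset\R^d$, $d\geq2$, be strictly convex.
If $\mu(p,q,r)=1$ for all triples of distinct smooth points, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
Fix a smooth point $r$ and scale each $\ell_p$, $p\neq r$, so that $\ell_p(r)=\ell_r(p)$.
The hypothesis then gives $\ell_p(q)=\ell_q(p)$ for all smooth $p,q$.
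Choose affinely independent smooth points $e_0,\dots,e_d$, and let $\beta$ be the symmetric bi-affine function with $\beta(e_i,e_j)=\ell_{e_i}(e_j)$.
For smooth $p$ we have $\beta(p,e_i)=\ell_{e_i}(p)=\ell_p(e_i)$, hence $\beta(p,\cdot)=\ell_p$ and $\beta(p,p)=0$.
By Lemma~\ref{lem:classic}~i), the polynomial $Q(x)=\beta(x,x)$ vanishes on $\partial K$.

At the barycenter $o$ of the $e_i$, which is an interior point, $Q$ is positive.
On each line through~$o$ it has a zero on either side of $o$.
Hence its quadratic part is negative definite and $K=\{Q\geq0\}$.
\end{proof}

\begin{definition}
A \emph{twisted quadrilateral} of a planar convex body consists of four smooth points $p_1,\dots,p_4$, in cyclic order and with pairwise different tangent lines, such that $\mu(p_1,\dots,p_4)\neq1$.
\end{definition}

\begin{lemma}\label{lem:planar}
A planar convex body $C$ without twisted quadrilaterals is an ellipse or a triangle.
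\end{lemma}

\begin{proof}
Suppose first that $C$ is strictly convex.
Extend any three smooth points $p_1,p_3,p_5$ to six smooth points $p_1,\dots,p_6$ in cyclic order, and write $\mu_{135}$ for $\mu(p_1,p_3,p_5)$, and so on.
Cutting the hexagon in two ways gives
\[
1=\mu_{1234}\,\mu_{4561}=\mu_{135}\,\mu_{123}\,\mu_{345}\,\mu_{561}.
\]
Each of the last three factors equals $\mu_{135}^{-1}$; for instance $\mu_{123}\,\mu_{135}=\mu_{1235}=1$.
So $\mu_{135}=1$, and $C$ is an ellipse by Lemma~\ref{lem:triple}.

Now suppose that $\partial C$ contains a segment and that $C$ is not a triangle.
By Lemma~\ref{lem:classic}~i), $C$ has at least four tangent lines.
Choose smooth points $p_1,\dots,p_4$ in cyclic order with different tangent lines, with $p_1$ in the relative interior of the segment, and write $\ell_i=\ell_{p_i}$.
As $p_1$ slides along the segment, $\mu$ remains $1$, so $\ell_4(p_1)/\ell_2(p_1)$ is a constant $c>0$.
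Therefore $\ell_4-c\,\ell_2=c'\ell_1$ for some $c'\in\R$.
Evaluation at $p_2$ gives $c'>0$, while evaluation at $p_4$ gives $c'<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:section}
Let $K\subset\R^d$, $d\geq3$, be a convex body that is not an ellipsoid.
Then some $2$-plane meeting the interior of $K$ intersects $K$ in a body with a twisted quadrilateral.
\end{lemma}

\begin{proof}
Assume the contrary.
The $2$-planes meeting the interior of $K$ form a connected space, on which the section varies continuously.
A $2$-dimensional limit of ellipses is an ellipse, and likewise for triangles.
By Lemma~\ref{lem:planar}, either all sections are triangles or all are ellipses.

In the first case, put the origin in the interior of $K$ and restrict to a $3$-dimensional linear subspace.
The vertices of the triangles $K\cap u^\perp$, $u\in\Sph$, form a three-sheeted covering of $\Sph$.
This covering is trivial, and each sheet is a nowhere vanishing tangent vector field on $\Sph$, which is impossible.

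In the second case, $K$ is strictly convex, so any three distinct smooth points span a plane meeting the interior.
Their triple ratio can be computed in this section, which we may take to be the unit disk.
There $\ell_p(q)=1-\langle p,q\rangle$ is symmetric, so the ratio is $1$.
By Lemma~\ref{lem:triple}, $K$ is an ellipsoid, contrary to the assumption.
\end{proof}

\subsection{Inscribing $T_3$ using two parallel sections}
\label{ssec:T3}

\begin{proposition}\label{prop:T3}
Let $K\subset\R^3$ be a convex body, and let $C$ be its section by a plane that meets the interior.
If $C$ has a twisted quadrilateral, then $T_3$ is $K$-inscribable.
\end{proposition}

\begin{proof}
Take the plane to be horizontal, and let $p_1,\dots,p_4$ be a twisted quadrilateral in counterclockwise order.
Let $\alpha_1<\dots<\alpha_4<\alpha_1+2\pi$ be the direction angles of the edges $p_{i+1}-p_i$.
The counterclockwise arc length parametrization of $\partial C$ is differentiable at the smooth point~$p_i$, with derivative $t_i$, say, and we may take $\ell_{p_i}(x)=\det(t_i,x-p_i)$.
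If each $p_i$ moves along $\partial C$ with signed speed $s_i$, then
\[
|p_{i+1}-p_i|^2\,\dot\alpha_i=\det(p_{i+1}-p_i,\ s_{i+1}t_{i+1}-s_it_i)=\ell_{p_i}(p_{i+1})\,s_i+\ell_{p_{i+1}}(p_i)\,s_{i+1}.
\]
The four linear forms on the right have determinant $\prod_i\ell_{p_i}(p_{i+1})-\prod_i\ell_{p_{i+1}}(p_i)$, which is non-zero since $\mu\neq1$.
So we can choose the speeds such that $\dot\alpha_i=(-1)^i$.
After a short time we reach a convex quadrilateral $q_1,\dots,q_4$ on $\partial C$ whose direction angles $\alpha_i'$ satisfy
\begin{equation}\label{eq:order}
\alpha_1'<\alpha_1<\alpha_2<\alpha_2'<\alpha_3'<\alpha_3<\alpha_4<\alpha_4'<\alpha'_1+2\pi.
\end{equation}
Horizontal sections through the interior vary continuously.
Hence we can move the $q_i$ to the boundary of a slightly higher such section while keeping \eqref{eq:order}.

Each lateral facet of the convex hull of the two quadrilaterals joins an edge of one of them to the vertex of the other that is extreme in the direction of its outer normal.
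By \eqref{eq:order}, the lateral facets are the triangles
\[
q_1q_2p_1,\quad p_1p_2q_2,\quad p_2p_3q_2,\quad q_2q_3p_3,\quad q_3q_4p_3,\quad p_3p_4q_4,\quad p_4p_1q_4,\quad q_4q_1p_1.
\]
Triangular facets survive small perturbations.
Now move $p_2$ slightly upwards and $q_1$ slightly downwards along $\partial K$.
This replaces the bottom and top facets by
\[
p_1p_2p_3,\quad p_1p_3p_4,\quad q_1q_2q_4,\quad q_2q_3q_4.
\]
The twelve triangles are the facets of the tetrahedron $p_1p_3q_2q_4$ stacked with $p_2,p_4,q_1,q_3$.
\end{proof}

\subsection{The stacked polytopes $T_d$}
\label{ssec:Td}

\begin{theorem}\label{thm:Td}
Let $d\geq 3$ and let $K\subset\R^d$ be a convex body.
Then $T_d$ is $K$-inscribable if and only if $K$ is not an ellipsoid.
\end{theorem}

\begin{proof}
For ellipsoids, this is Lemma~\ref{lem:classic}~ii).
For the converse, we first describe realizations of $T_d$.
Let $a_1,\dots,a_{d+1}$ be affinely independent, with barycentric coordinates $\lambda_1,\dots,\lambda_{d+1}$, and suppose that the points $b_1,\dots,b_4$ satisfy
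\begin{equation}\label{eq:stack}
\lambda_i(b_i)<0<\lambda_k(b_i)\quad(k\neq i),\qquad
\lambda_i(b_i)\lambda_j(b_j)<\lambda_j(b_i)\lambda_i(b_j)\quad(j\neq i),
\end{equation}
where $i,j\leq4$ and $k\leq d+1$.
Add the $b_i$ to the simplex one at a time.
The facets created by $b_i$ are given by $\lambda_k(b_i)\lambda_i-\lambda_i(b_i)\lambda_k\geq0$ for $k\neq i$.
By \eqref{eq:stack}, each other $b_j$ satisfies these inequalities strictly.
So every step is a stacking, and the result is $T_d$.

Conversely, every realization of $T_3$ satisfies \eqref{eq:stack}, where $b_i$ is the vertex of degree three not adjacent to $a_i$.
Indeed, $a_i$ lies on no facet through $b_i$, so $a_i-b_i=\sum_{k\neq i}c_k(a_k-b_i)$ with all $c_k>0$.
Moreover $\sum c_k>1$, because $a_i$ is a vertex.
Hence the $a_k$ are affinely independent, and solving for $b_i$ gives the first part of \eqref{eq:stack}.
The second part says that $b_j$ lies strictly beneath the facet through $b_i$ that misses $a_j$.

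Now let $K$ be different from an ellipsoid, and let $A$ be a $3$-dimensional affine subspace containing the plane from Lemma~\ref{lem:section}.
By Proposition~\ref{prop:T3}, there is a realization of $T_3$ with vertices $a_1,\dots,a_4,b_1,\dots,b_4\in A\cap\partial K$.
Choose $a_5,\dots,a_{d+1}\in\partial K$ such that all $a_k$ are affinely independent.
Then \eqref{eq:stack} holds, except that $\lambda_k(b_i)=0$ for $k\geq5$.
The barycenter $o$ of $a_1,\dots,a_4$ lies in the relative interior of $K\cap A$, hence in the interior of~$K$.
Replace $b_i$ by the radial projection from $o$ to $\partial K$ of the point $b_i+\delta\sum_{k\geq5}(a_k-o)$.
For small $\delta>0$, this makes the missing coordinates positive and preserves the other inequalities.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{The Miquel defect}
\label{sec:defect}
%%%%%%%%%%%%%%%%%%%%%

We now replace the cube by an arbitrary $3$-polytope $P$ inscribed in $\Sph$.
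Let $V$ and $E$ be its sets of vertices and edges, let $n=|V|$, and let $x=(x_v)_{v\in V}$ be the positions of the vertices.
Triangulate the facets by a set $D$ of diagonals, so that $|E|+|D|=3n-6$.
For $D'\subseteq D$, let $P+D'$ be the combinatorial type obtained by cutting the facets along $D'$.

If the graph of $P$ is bipartite, we call $P$ \emph{bipartite} and color its vertices black and white.
In this case we \emph{always choose all diagonals with two black ends}: cut off the white vertices of each facet and triangulate the rest.
Every set of non-crossing black diagonals extends to such a $D$.

\subsection{Folding angles}

Regard the open unit ball as the Klein model of hyperbolic space.
The M\"obius group $G=\SO^+(1,3)$ acts on it by projective transformations.
Let $p\in(\R^3)^V$ be close to $x$, or to an image $gx$ with $g\in G$.
Each $e\in E\cup D$ then meets the open ball, and we let $\theta_e(p)\in(-\pi,\pi)$ be the hyperbolic exterior dihedral angle between the two triangles at $e$, counted positively if the fold is convex.
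The functions $\theta_e$ are smooth and $G$-invariant.
At $x$ they are positive on $E$ and zero on $D$.
Put
\[
\Theta(p):=(\theta_e(p))_{e\in D}\in\R^D,\qquad \sigma(p):=\sum_{e\in D}\theta_e(p).
\]
For bipartite $P$, we call $\sigma$ the \emph{Miquel defect}.

\begin{lemma}\label{lem:angles}
Let $p$ be sufficiently close to $x$.
\begin{enumerate}[label=\roman*)]
\item If $\Theta(p)\geq0$, then $\conv(p)$ has type $P+D'$ with $D'=\{e\in D:\theta_e(p)>0\}$.
\item If $p\in(\Sph)^V$, then $\sum_{e\ni v}\theta_e(p)=2\pi$ for every $v\in V$, the sum being over $E\cup D$.
\item If $P$ is bipartite, then its color classes have equal size, and $\sigma(p)=0$ for $p\in(\Sph)^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The triangles coming from a facet of $P$ form the graph of a piecewise linear function over a convex polygon.
This function is concave, with creases exactly along $D'$.
By continuity, the vertices outside the facet lie strictly beneath the planes of these triangles.
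So the linear pieces are facets of $\conv(p)$.
They form a closed surface, hence there are no others.

ii) Send $p_v$ to infinity in the upper halfspace model.
The triangles at $v$ cut a high horizontal plane in a closed polygon with turning angles $\theta_e$.
Their sum is a multiple of $2\pi$.
It equals $2\pi$ for $p=x$, where the polygon is convex, and hence also nearby.

iii) Subtracting the equations in ii) for the white vertices from those for the black vertices gives $2\sigma(p)=2\pi(n_{\mathrm{black}}-n_{\mathrm{white}})$.
Now use $\sigma(x)=0$.
\end{proof}

For the cube, iii) says that if five faces are planar, then so is the sixth.
We show next that there is no other dependence among the planarity conditions.
Let $W\subseteq\R^D$ be the hyperplane of vectors with coordinate sum zero if $P$ is bipartite, and let $W=\R^D$ otherwise.
The following lemma rests on Rivin's infinitesimal rigidity of ideal polyhedra with respect to dihedral angles \cite{Rivin94}.
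We include a proof of it in the style of \cite{BS}.

\begin{lemma}\label{lem:submersion}
The restriction of $\Theta$ to $(\Sph)^V$ is a submersion to $W$ at $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:angles}~iii), the restriction takes values in $W$.
Let $Z$ be the kernel of its differential, and let $b=1$ if $P$ is bipartite and $b=0$ otherwise.
Consider the linear map
\[
Z\longrightarrow\R^E,\qquad \dot x\longmapsto(\dot\theta_e)_{e\in E}.
\]
By Lemma~\ref{lem:angles}~ii), its image lies in the kernel of the vertex-edge incidence matrix, which has dimension $|E|-n+b$.
We claim that its kernel consists of infinitesimal M\"obius transformations.
Then $\dim Z\leq 6+|E|-n+b$, and the differential has rank at least $3n-6-|E|-b=\dim W$, as required.

To prove the claim, let $x(t)$ be a smooth curve in $(\Sph)^V$ through $x$ with $\dot\theta_e=0$ at $t=0$ for all $e\in E\cup D$.
After composing with rotations, we may assume that one vertex is fixed, and we project stereographically from it.
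The facets not containing this vertex become the cells of a subdivision of a convex polygon, and each cell $f$ is inscribed in a circle, of radius $r_f$, say.
For an edge $e$ of $f$, let $\varphi_{fe}\in(0,\pi)$ be the angle opposite to $e$ in the triangle of $f$ containing $e$.
By the inscribed angle theorem,
\[
\sum_{e\subset f}\varphi_{fe}=\pi,\qquad |e|=2r_f\sin\varphi_{fe},\qquad \varphi_{fe}+\varphi_{f'e}=\pi-\theta_e,
\]
where $f'$ is the other cell at $e$, and the term $\varphi_{f'e}$ is omitted for boundary edges.
Along $x(t)$ the angles at the diagonals are $O(t^2)$, so the circumcircles of the triangles in any one facet agree up to $O(t^2)$.
Hence these identities persist up to $O(t^2)$ and may be differentiated.

With $\rho_f=\log r_f$, we get $\dot\varphi_{fe}=0$ on boundary edges, and on interior edges
\[
\dot\varphi_{f'e}=-\dot\varphi_{fe},\qquad \dot\rho_f-\dot\rho_{f'}=-c_e\,\dot\varphi_{fe},\qquad c_e:=\cot\varphi_{fe}+\cot\varphi_{f'e}.
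\]
Here $c_e>0$ because $\varphi_{fe}+\varphi_{f'e}<\pi$.
From
\[
0=\sum_f\dot\rho_f\sum_{e\subset f}\dot\varphi_{fe}=-\sum_{e\text{ interior}}c_e\,\dot\varphi_{fe}^{\,2}
\]
we see that all $\dot\varphi_{fe}$ vanish.
The central angles $2\varphi_{fe}$ determine $f$ up to similarity, so each cell moves by an infinitesimal similarity.
Adjacent cells share two vertices, so all cells move by the same one.
This proves the claim.
\end{proof}

\subsection{The first variation of the defect}

For the rest of this section, $P$ is bipartite.
The group $G$ acts linearly and transitively on the cone of all $y=(y_0,\vec y\,)\in\R^4$ with $y_0>0$ and $\Lambda(y):=|\vec y\,|^2-y_0^2=0$.
We extend each function $h$ on $\Sph$ to this cone by $\hat h(y):=y_0^2\,h(\vec y/y_0)$.
Then $\cQ$ corresponds to the restrictions of quadratic forms.
Put $\hat x_v=(1,x_v)$.

\begin{lemma}\label{lem:variation}
There are weights $w_v\in\R$, some positive and some negative, such that for $g\in G$ and small $t\in\R^V$,
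\begin{equation}\label{eq:variation}
\sigma\Bigl(\bigl((1+t_v)\,gx_v\bigr)_{v\in V}\Bigr)=\sum_{v}w_v\,(g\hat x_v)_0^2\;t_v+O(|t|^2).
\end{equation}
The operator $L$ defined by
\[
Lh(g):=\sum_v w_v\,\hat h(g\hat x_v)\qquad(g\in G)
\]
vanishes on $\cQ$.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a function of homogeneous coordinates $y_v\in\R^4$.
It vanishes whenever all $\Lambda(y_v)$ do, so $d\sigma=\frac12\sum_v w_v\,d\Lambda(y_v)$ at $\hat x$ for suitable $w_v$.
Since $\sigma$ and $\Lambda$ are $G$-invariant, the same formula holds at $g\hat x$.
On the cone, multiplying $\vec y$ by $1+t$ changes $\Lambda$ at the rate $2y_0^2$.
This gives~\eqref{eq:variation}.

A dilation keeps all facets planar, so $\sum_v w_v(g\hat x_v)_0^2=0$ for all $g$.
The positive multiples of the linear forms $y\mapsto(gy)_0$ fill an open set, so their squares span all quadratic forms.
Hence $\sum_v w_v\,q(\hat x_v)=0$ for every quadratic form $q$, and $L$ vanishes on $\cQ$.

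In particular $\sum_v w_v=0$, and it remains to see that $d\sigma\neq0$.
Move a white vertex towards an interior point of $P$.
In each facet containing it, this increases the angle at the diagonal that cuts it off, at a positive rate.
No other diagonal is affected.
\end{proof}

By \eqref{eq:variation}, $Lh(g)$ is the rate of change of the defect of $gx$ when the sphere moves radially with velocity $h$.

\begin{lemma}\label{lem:kernel}
If $h\in C^\infty(\Sph)$ and $Lh=0$ on $G$, then $h\in\cQ$.
\end{lemma}

\begin{proof}
Identify the cone linearly with the Hermitian matrices $\xi\xi^*$, $\xi\in\CC^2\setminus\{0\}$, so that $G$ acts as $\mathrm{SL}_2(\CC)$ does on $\xi$.
The function $H(\xi)=\hat h(\xi\xi^*)$ satisfies $H(\lambda\xi)=|\lambda|^4H(\xi)$.
We may assume that $\hat x_v$ corresponds to a multiple of $(z_v,1)$, with distinct $z_v\in\CC$.
By homogeneity, the hypothesis becomes
\[
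\sum_v w'_v\,H\bigl(A(z_v,1)\bigr)=0\qquad\text{for all }A\in\mathrm{GL}_2(\CC),
\]
where $w'_v$ is a positive multiple of $w_v$.
Put $\psi(z)=H(z,1)$.
For $a\in\CC$, $b\neq0$ and $\zeta$ different from all $z_v$, take the matrix with $A(z,1)=(a(z-\zeta)+b,\ z-\zeta)$.
This gives
\[
\sum_v w'_v\,|z_v-\zeta|^4\;\psi\Bigl(a+\frac{b}{z_v-\zeta}\Bigr)=0.
\]
Applying the Wirtinger derivative $\partial_b^3$ and letting $b\to0$, we obtain
\[
m(\zeta)\,\partial_z^3\psi(a)=0,\qquad\text{where}\quad m(\zeta)=\sum_v w'_v\,\frac{(\bar z_v-\bar\zeta)^2}{z_v-\zeta}.
\]
The function $\partial_{\bar\zeta}^2m=2\sum_v w'_v/(z_v-\zeta)$ has a pole, so $m$ is not identically zero.
Hence $\partial_z^3\psi=0$, and $\partial_{\bar z}^3\psi=0$ because $\psi$ is real.
All derivatives of order five vanish, so $\psi$ is a polynomial, and it involves only the monomials $z^j\bar z^k$ with $j,k\leq2$.
These are products of two of the entries $1,z,\bar z,z\bar z$ of $\xi\xi^*$ for $\xi=(z,1)$.
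By homogeneity and continuity, $\hat h$ is the restriction of a quadratic form.
\end{proof}

\subsection{The sign of the defect}

\begin{lemma}[Defect Lemma]\label{lem:defect}
There are a compact connected set $G_0\subset G$ and a constant $c>0$ such that every $h\in C(\Sph)$ satisfies
\[
\max_{G_0}Lh\geq c\dist(h,\cQ)\qquad\text{and}\qquad\min_{G_0}Lh\leq-c\dist(h,\cQ).
\]
\end{lemma}

\begin{proof}
The second inequality is the first one for $-h$.
Let $G_k$ be the set of elements that move the origin by hyperbolic distance at most $k$.
It is compact and connected.
Suppose that the first inequality fails for the pair $(G_k,1/k)$ for every $k\geq1$.
Subtracting $L^2$-projections to $\cQ$ and rescaling, we obtain continuous functions $h_k$ with
\begin{equation}\label{eq:contra}
h_k\perp\cQ,\qquad\|h_k\|=1,\qquad Lh_k\leq1/k\ \text{ on }G_k.
\end{equation}
Pass to a subsequence that converges weak-$*$ in $L^\infty(\Sph)$ to a function $h\perp\cQ$.

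\smallskip
\noindent\textbf{Step 1: $h=0$.}
For $0\leq\phi\in C_c^\infty(G)$, define $h^\phi$ by
\[
\widehat{h^\phi}(y)=\int_G\phi(a)\,\hat h(ay)\,da ,
\]
where $da$ is the bi-invariant Haar measure, and define $h_k^\phi$ in the same way.
For fixed $u\in\Sph$, the map $a\mapsto au$ is a submersion onto $\Sph$.
So $h^\phi(u)$ is the integral of $h$ against a smooth density, and $h_k^\phi\to h^\phi$ pointwise.
The formula $\widehat{h^\phi}(gy)=\int\phi(ag^{-1})\hat h(ay)\,da$ shows that $h^\phi$ is smooth.
By \eqref{eq:contra}, for every $g\in G$,
\[
Lh^\phi(g)=\lim_{k\to\infty}\int_G\phi(a)\,Lh_k(ag)\,da\leq0.
\]
On the other hand, the mean of $Lh^\phi(rg)$ over all rotations $r\in\SO(3)$ is the mean of $h^\phi$ times $\sum_v w_v(g\hat x_v)_0^2$, which is zero.
Hence $Lh^\phi=0$, and $h^\phi\in\cQ$ by Lemma~\ref{lem:kernel}.
If $\phi$ runs through an approximate identity, then $h^\phi\to h$ in $L^1$.
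So $h\in\cQ$, and therefore $h=0$.

\smallskip
\noindent\textbf{Step 2: $\|h_k\|\to0$.}
Fix $v\in V$ and project stereographically from $x_v$.
The translations of the plane give elements $n_\tau\in G$, $\tau\in\CC$, that fix the vector $\hat x_v$.
For $v'\neq v$, the map $\tau\mapsto n_\tau x_{v'}$ is a diffeomorphism onto $\Sph\setminus\{x_v\}$.
For large $k$, the set $G_k$ contains $rn_\tau$ for all $r\in\SO(3)$ and $|\tau|\leq1$.
Averaging the inequality $Lh_k(rn_\tau)\leq1/k$ over $|\tau|\leq1$ gives
\[
w_v\,h_k(rx_v)+\int_{\Sph}h_k(u)\,\kappa(r^{-1}u)\,du\leq\frac1k\qquad\text{for all }r\in\SO(3),
\]
with a bounded function $\kappa$ that does not depend on $k$ or $r$.
The rotates of $\kappa$ form a compact subset of $L^1(\Sph)$.
By Step~1, the integral therefore tends to zero uniformly in $r$.
Since $rx_v$ ranges over $\Sph$, we conclude that $\limsup_k\max_{\Sph}(w_vh_k)\leq0$.
Using one positive and one negative weight, we get $\|h_k\|\to0$.
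This contradicts \eqref{eq:contra}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Inscribability in smooth bodies}
\label{sec:smooth}
%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{lem:submersion} controls all folding angles up to the defect, and the Defect Lemma controls the defect.
Together they give the following theorem.

\begin{theorem}\label{thm:stable}
Let $P$ be an inscribable $3$-polytope.
There is $\eps_0>0$ such that the following hold for every $\eps_0$-round convex body $K\subset\R^3$.
\begin{enumerate}[label=\roman*)]
\item $P$ is $K$-inscribable.
\item If $P$ is bipartite and $D'$ is a non-empty set of non-crossing black diagonals of its facets, then $P+D'$ is $K$-inscribable if and only if $K$ is not an ellipsoid.
\end{enumerate}
\end{theorem}

\begin{proof}
For an ellipsoid, i) is the hypothesis and ii) is an instance of Steinitz's obstruction.
Indeed, in an inscribed realization of $P+D'$, the computation in Lemma~\ref{lem:angles}~iii) would show that the positive angles at the edges in $D'$ add up to $\pi(n_{\mathrm{black}}-n_{\mathrm{white}})=0$.

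So let $K$ be different from an ellipsoid, and normalize it by Lemma~\ref{lem:normal}.
Then $0<\eps=\|h\|\leq\eps_0$.
Fix an inscribed realization $x$ and a set $D$ as in Section~\ref{sec:defect}.
If $P$ is bipartite, we treat the finitely many sets $D'$ one at a time, choose $D\supseteq D'$, and take $G_0$ and $c$ from Lemma~\ref{lem:defect}.
Otherwise, let $G_0$ consist of the identity.
The implied constants below do not depend on~$K$ or on $g\in G_0$.

By Lemma~\ref{lem:submersion}, there is a smooth map $s\mapsto x(s)\in(\Sph)^V$, defined on a small closed ball $U\subseteq W$ around $0$, with $x(0)=x$ and $\Theta(x(s))=s$.
For $g\in G_0$ and $s\in U$, put
\[
t_v(g,s):=h(gx_v(s)),\qquad p_v(g,s):=\bigl(1+t_v(g,s)\bigr)\,gx_v(s)\in\partial K.
\]
The map $(g,s,t)\mapsto\Theta\bigl(((1+t_v)\,gx_v(s))_v\bigr)$ is smooth, and it equals $s$ for $t=0$.
So it has the form $s+M(g,s,t)\,t$ with a smooth matrix function $M$.
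Hence
\[
\Theta(p(g,s))=s+R(g,s),\qquad R(g,s):=M\bigl(g,s,t(g,s)\bigr)\,t(g,s).
\]
The function $R$ is continuous and of size $O(\eps)$.
By Lemma~\ref{lem:normal}~ii), it is Lipschitz in $s$ with constant $O(\sqrt\eps)$.
If $s=O(\eps)$, then $g^{-1}p(g,s)=x+O(\eps)$, so Lemma~\ref{lem:angles}~i) applies to $g^{-1}p(g,s)$, and hence to $p(g,s)$, once $\eps_0$ is small.

\smallskip
\textbf{Case 1.} $P$ is not bipartite.
Then $W=\R^D$, and $s\mapsto-R(g,s)$ is a contraction of $U$ for small $\eps_0$.
Its fixed point is $O(\eps)$ and satisfies $\Theta(p(g,s))=0$.
So $p(g,s)$ realizes $P$.

\smallskip
\textbf{Case 2.} $P$ is bipartite.
Let $\mathbf 1_{D'}\in\R^D$ be the indicator vector of $D'$, and let $\Pi$ be the projection onto $W$ along $\mathbf 1_{D'}$.
For small $\eps_0$, the maps $s\mapsto-\Pi R(g,s)$ are uniform contractions of $U$.
Their fixed points $s(g)=O(\eps)$ depend continuously on $g\in G_0$.
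By construction,
\[
\Theta\bigl(p(g,s(g))\bigr)=\lambda(g)\,\mathbf 1_{D'}
\]
for a continuous function $\lambda\colon G_0\to\R$.
We take the coordinate sum.
The vector $s(g)\in W$ contributes nothing, and $R(g,s(g))=R(g,0)+O(\eps^{3/2})$.
Thus \eqref{eq:variation} gives
\[
|D'|\,\lambda(g)=\sigma(p(g,0))+O(\eps^{3/2})=Lh(g)+O(\eps^{3/2}).
\]
By Lemma~\ref{lem:defect} and Lemma~\ref{lem:normal}~i), $Lh$ takes a value at least $c\eps/2$ and a value at most $-c\eps/2$ on $G_0$.
For small $\eps_0$, the function $\lambda$ therefore takes both signs, and it has a zero because $G_0$ is connected.
The configuration $p(g,s(g))$ realizes $P$ where $\lambda(g)=0$, and $P+D'$ where $\lambda(g)>0$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Statements i) and ii) of Theorem~\ref{thm:stable} hold for every inscribable $3$-polytope $P$ and every convex body $K\subset\R^3$ with an elliptic point, in particular for every body with $C^2$ boundary.
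\end{corollary}

\begin{proof}
By Lemma~\ref{lem:blowup}, $K$ has an $\eps_0$-round projective image.
This image admits the same inscribed types as $K$, and it is an ellipsoid exactly if $K$ is.
\end{proof}

The prisms over $2k$-gons are inscribable and bipartite, so they give the infinite family in Corollary~\ref{cor:C}.
A dimension count shows that i) has no analogue in higher dimensions.

\begin{proposition}\label{prop:higher}
For every $d\geq4$, there is an inscribable $d$-polytope that is not $K$-inscribable for certain eggs $K$ with real-analytic boundary arbitrarily close to the ball.
\end{proposition}

\begin{proof}
The product $P$ of two regular $9$-gons and a $(d-4)$-cube is inscribed in a sphere.
It has $n=81\cdot2^{d-4}$ vertices and $m=2d+10$ facets, and $dm<n$ for all $d\geq4$.
A realization is determined by its facet hyperplanes, so the realizations form a semialgebraic set of dimension at most $dm$.
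Let $\mathcal F$ be the space of polynomials on $\R^d$ of degree less than $n$.
Any $n$ distinct points impose independent conditions on $\mathcal F$.
Hence the polynomials that vanish at all vertices of some realization form a semialgebraic set of dimension at most $\dim\mathcal F-n+dm<\dim\mathcal F$.
Choose $F\in\mathcal F$ outside this set and close to $|x|^2-1$, and let $K=\{x:|x|\leq2,\ F(x)\leq0\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{Open Questions}
\label{sec:questions}
%%%%%%%%%%%%%%%%%%%%%

The proof of Corollary~\ref{cor:smooth} applies whenever the ball is a limit of projective images of $K$.
For eggs that are only $C^1$ this need not be the case, and the question of Gonska and Padrol remains open for them.

\begin{question}
Is every inscribable $3$-polytope inscribable in every strictly convex body?
\end{question}

The polytopes $P+D'$ miss inscribability by a single Miquel defect.
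For other polytopes, several defects may have to take the right sign at the same time.

\begin{question}
Which $3$-polytopes are inscribable in all $C^2$ bodies other than the ellipsoids?
\end{question}

Finally, Steiner also asked about circumscribed polytopes.
By polarity, Theorem~\ref{thm:Td} shows that the truncated tetrahedron can be circumscribed about some projective image of any convex body in $\R^3$ that is not an ellipsoid.
The projective transformation is needed because our inscribed copy of $T_3$ may miss a prescribed interior point.

\begin{question}
Can the truncated tetrahedron be circumscribed about every convex body in $\R^3$ that is not an ellipsoid?
\end{question}

\end{document}
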